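\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Fro}{{\operatorname{Fro}}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
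\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Uniformly stable and incoherent Gabor frames in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gabor frame for $\bbC^D$ consists of the $D^2$ cyclic translates and modulates of one window.
Zauner's conjecture predicts a window whose ambiguity function has modulus $(D+1)^{-1/2}$ everywhere off the origin.
Upper bounds on this function control the coherence of the frame, and lower bounds control the stability of phase retrieval and of quantum state tomography.
Bounds of the conjectured order have been available only in special dimensions.
In this paper, we obtain each of them in every dimension.
We first construct a window of roots of unity whose Gabor frame has coherence at most $10/\sqrt D$.
We then construct a second window whose stability constant exceeds $\frac1{12}$ for all $D$, and a third for which it is at least $\frac12-o(1)$.
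No window has stability constant $1$ or more, and the best previous guarantee for all $D$ was of order $D^{-2}$.
Each window is explicit, and is made by modulating a real sequence on the integers and then periodizing it.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $D\geq2$ be an integer, and for $a,b\in\bbZ_D$ let $\bfU_{a,b}$ be the unitary operator on $\bbC^{\bbZ_D}$ given by $(\bfU_{a,b}\bfpsi)(x)=\rme^{2\pi\rmi bx/D}\bfpsi(x+a)$.
The \textit{Gabor frame} of a nonzero \textit{window} $\bfpsi$ is the sequence $\set{\bfU_{a,b}\bfpsi}_{a,b\in\bbZ_D}$, and the \textit{ambiguity function} of $\bfpsi$ is $A_{\bfpsi}(a,b):=\ip{\bfpsi}{\bfU_{a,b}\bfpsi}$.
The extreme values of this function give the \textit{coherence} and the \textit{stability constant} of the frame:
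\begin{equation*}
\mu(\bfpsi):=\max_{(a,b)\neq(0,0)}\frac{\abs{A_{\bfpsi}(a,b)}}{\norm{\bfpsi}^2},
\qquad
\lambda(\bfpsi):=D\min_{(a,b)\neq(0,0)}\frac{\abs{A_{\bfpsi}(a,b)}^2}{\norm{\bfpsi}^4}.
\end{equation*}
Every window satisfies
\begin{equation}
\label{eq.bounds}
\lambda(\bfpsi)\leq\tfrac{D}{D+1}\leq D[\mu(\bfpsi)]^2,
\end{equation}
the second inequality being the Welch bound~\cite{Welch74}.
Equality holds in either place exactly when the Gabor frame is an equiangular tight frame (ETF).
Zauner conjectured that such a window exists for every $D$~\cite{Zauner99,RenesBSC04}.
We consider the two problems that arise when each inequality in~\eqref{eq.bounds} is only required to be sharp up to an absolute constant.

The first problem is whether $\mu(\bfpsi)=O(D^{-1/2})$ is possible in every dimension.
It arises in waveform design and compressed sensing~\cite{StrohmerH03,PfanderRT08}.
When $D\geq5$ is prime, Alltop's cubic sequence has coherence $D^{-1/2}$~\cite{Alltop80}, and Bj\"orck's sequence has coherence at most $(2+o(1))D^{-1/2}$~\cite{BenedettoBW12}.
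Tensor products of such windows do not help in composite dimensions, since a tensor product is as coherent as its worst factor.
Character sums also give $D^2$ vectors of coherence $O(D^{-1/2})$ in every dimension~\cite{KlappeneckerRSW05}, but those are not required to form a Gabor frame.
For Gabor frames in arbitrary dimension, the best bound we know of is the $O(\sqrt{\log D/D})$ achieved by a random window~\cite{PfanderRT08}.

The second problem is whether $\lambda(\bfpsi)$ can be bounded away from zero in every dimension.
The condition $\lambda(\bfpsi)>0$ says that the $D^2$ rank-one measurements of the Gabor frame determine every $D\times D$ matrix~\cite{BojarovskaF16}, and $\lambda(\bfpsi)^{-1/2}$ is the worst-case amplification of noise when doing so.
Zhu and Wang~\cite{ZhuW26} recently obtained a uniform lower bound, which is moreover asymptotically optimal, for the Weyl--Heisenberg groups of finite fields of characteristic at least $5$.
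This covers the case where $D\geq 5$ is prime.
Li~\cite{Li26} then obtained $\lambda(\bfpsi)\gtrsim D^{-2}$ for every $D$, $\lambda(\bfpsi)\gtrsim D^{-1}$ for square $D$, and the optimal order for suitable squarefree $D$.
For general $D$, this leaves a gap of order $D^2$ between the known windows and~\eqref{eq.bounds}.

We solve both problems.
Our method resembles a construction of Fickus and Schmitt~\cite{FickusS20}, who modulate the characteristic function of a relative difference set by a character that is nontrivial on the forbidden subgroup, and then periodize it over that subgroup.
The result is the first column of a circulant conference matrix.
We apply the same two operations to real sequences on $\bbZ$, using the subgroup $D\bbZ$ and a character that takes the value $\rmi$ at $D$.
Real numbers that lie one period apart then meet at a right angle and cannot cancel.
This lets us pass from $\bbZ$ to $\bbZ_D$ without any assumption on how $D$ factors.

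In the next section, we fix notation and state the known results that we use.
In Section~3, we introduce modulated periodization and apply it to tapered Legendre sequences.
This gives a window with $\mu(\bfpsi)\leq10/\sqrt D$ for every $D$, and in fact large families of such windows; see Theorem~\ref{thm.incoherent}.
In Section~4, we apply it to decreasing sequences.
This gives a window with $\lambda(\bfpsi)>\frac1{12}$ for every $D$ (Theorem~\ref{thm.stable}) and one with $\lambda(\bfpsi)\geq\frac12-O(D^{-1/8})$ (Theorem~\ref{thm.half}).
The windows of the two sections are different, and we do not obtain both bounds for a single window.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $z^*$ for the conjugate of $z\in\bbC$, and let $\ip{\bfphi}{\bfpsi}:=\sum_{x\in\bbZ_D}[\bfphi(x)]^*\bfpsi(x)$.
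The \textit{cross-ambiguity function} of two windows is
\begin{equation*}
A_{\bfphi,\bfpsi}(a,b):=\ip{\bfphi}{\bfU_{a,b}\bfpsi}
=\sum_{x\in\bbZ_D}[\bfphi(x)]^*\bfpsi(x+a)\rme^{2\pi\rmi bx/D}.
\end{equation*}
Its aperiodic counterpart, for finitely supported $g,h:\bbZ\to\bbR$, is
\begin{equation*}
B_{g,h}(s,\theta):=\sum_{x\in\bbZ}g(x)h(x+s)\rme^{\rmi x\theta},
\quad s\in\bbZ,\ \theta\in\bbR.
\end{equation*}
We abbreviate $B_{g,g}$ as $B_g$.

\subsection{Gabor frames and stable measurements}

The following facts are standard; see~\cite{BojarovskaF16,ZhuW26}.
The operators $\set{D^{-1/2}\bfU_v}_{v\in\bbZ_D^2}$ are an orthonormal basis for the $D\times D$ matrices under the Frobenius inner product.
Expanding $\bfpsi\bfpsi^*$ in this basis gives $\sum_v\abs{A_{\bfpsi}(v)}^2=D\norm{\bfpsi}^4$.
Since $A_{\bfpsi}(0)=\norm{\bfpsi}^2$, the average of the other $D^2-1$ summands is $\norm{\bfpsi}^4/(D+1)$, which is~\eqref{eq.bounds}.

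Next, for $u=(a,b)$ and $v=(a',b')$ we have $\bfU_u^*\bfU_v^{}\bfU_u^{}=\rme^{2\pi\rmi(a'b-ab')/D}\bfU_v$.
As functions of $u$, these phases are distinct characters of $\bbZ_D^2$.
So if $\norm{\bfpsi}=1$ and $\bfX=D^{-1/2}\sum_vc_v\bfU_v$, then
\begin{equation}
\label{eq.stability}
\sum_{u\in\bbZ_D^2}\abs{\ip{\bfU_u\bfpsi}{\bfX\bfU_u\bfpsi}}^2
=D\sum_{v\in\bbZ_D^2}\abs{A_{\bfpsi}(v)}^2\abs{c_v}^2
\geq\lambda(\bfpsi)\norm{\bfX}_\Fro^2,
\end{equation}
and the constant $\lambda(\bfpsi)$ is best possible.
Taking $\bfX$ to be a difference of density matrices gives the stability of tomography.
Taking $\bfX=\bfx\bfx^*-\bfy\bfy^*$ gives the stability of phase retrieval from the intensities $\abs{\ip{\bfU_u\bfpsi}{\bfx}}^2$.

\subsection{Difference sets, character sums and cosine sums}

Difference sets suggest how to make $\lambda(\bfpsi)$ large.
Suppose $\bfpsi$ is the characteristic function of a $K$-element subset of $\bbZ_D$ in which every nonzero residue is a difference exactly once; compare~\cite{BojarovskaP15}.
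For $a\neq0$, the sum $A_{\bfpsi}(a,b)$ has a single nonzero term, so it has modulus $1$ whatever the value of $b$.
Such sets exist only if $D=K^2-K+1$.
In Section~4, we replace them with weighted sets in which every difference has one heavy representation and many light ones.

We use three published results.
The first is Weil's bound~\cite{Weil48,Schmidt76}.
If $P$ is an odd prime, $\eta$ is the Legendre symbol modulo $P$, and $F\in\bbF_P[X]$ is monic and squarefree of degree $N\geq1$, then
\begin{equation}
\label{eq.Weil}
\Bigl|\sum_{x\in\bbF_P}\eta(F(x))\rme^{2\pi\rmi nx/P}\Bigr|\leq N\sqrt P,
\quad\forall\ n\in\bbZ.
\end{equation}
The second is Nagura's theorem~\cite{Nagura52} that for $N\geq25$ there is a prime strictly between $N$ and $\frac65N$.
The third is a theorem of Brown, Wang and Wilson~\cite{BrownWW93}, which extends an inequality of Young.
It states that all partial sums of $1+\sum_{x\geq1}x^{-\alpha}\cos(x\theta)$ are nonnegative whenever $\alpha$ exceeds a constant $\alpha_0=0.3084\ldots$.
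We only need the case $\alpha=\frac13$:
\begin{equation}
\label{eq.cosine}
\sum_{x=1}^{n}x^{-1/3}\cos(x\theta)\geq-1,
\quad\forall\ n\geq0,\ \theta\in\bbR.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Incoherent Gabor frames arising from Legendre sequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Modulated periodization}

Every window in this paper comes from the following analog of the construction in~\cite{FickusS20}.

\begin{definition}
\label{def.periodization}
Let $\gamma$ be the character $\gamma(x):=\rme^{\pi\rmi x/(2D)}$ of $\bbZ$, so that $\gamma(D)=\rmi$.
The \textit{modulated periodization} of a finitely supported $g:\bbZ\to\bbR$ is
\begin{equation*}
\bfP g\in\bbC^{\bbZ_D},
\quad
(\bfP g)(x):=\sum_{y\equiv x\bmod D}\gamma(y)g(y).
\end{equation*}
\end{definition}

The ambiguity function of such a window is itself a modulated periodization.

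\begin{lemma}
\label{lem.periodization}
For any finitely supported $g,h:\bbZ\to\bbR$ and any $a,b\in\bbZ_D$,
\begin{equation*}
A_{\bfP g,\bfP h}(a,b)=\sum_{s\equiv a\bmod D}\gamma(s)B_{g,h}(s,\tfrac{2\pi b}{D}).
\end{equation*}
\end{lemma}

\begin{proof}
The left-hand side is the sum of $[\gamma(y)]^*\gamma(y')g(y)h(y')\rme^{2\pi\rmi by/D}$ over all integers $y,y'$ with $y'-y\equiv a\bmod D$.
Put $s=y'-y$, and note that $[\gamma(y)]^*\gamma(y')=\gamma(s)$.
\end{proof}

The Legendre symbol modulo a prime near $D$ has small ambiguity by~\eqref{eq.Weil}.
If it is simply cut off at length $D$, the resulting incomplete character sums cost a logarithm.
A smooth taper is the standard way to avoid this loss~\cite{IwaniecK04}, but a tapered window has nonconstant modulus, which makes $A_{\bfpsi}(0,b)$ large for small $b$.
We therefore taper over two periods and let $\gamma$ restore the constant modulus.
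We use the sine taper that is familiar from lapped transforms~\cite{PrincenB86}:
\begin{equation*}
w(t):=\left\{\begin{array}{cl}\sin(\frac{\pi t}{2}),&\ 0\leq t\leq2,\\0,&\ \text{otherwise}.\end{array}\right.
\end{equation*}

\begin{lemma}
\label{lem.unimodular}
Let $\varepsilon:\bbZ\to\bbR$ satisfy $\varepsilon(x)=\pm1$ for $0<x<2D$, and let $g(x)=w(\frac xD)\varepsilon(x)$.
Then every entry of $-\rmi\bfP g$ is a $2D$th root of unity.
\end{lemma}

\begin{proof}
For $0\leq x<D$, put $\phi=\frac{\pi x}{2D}$.
Only $y=x$ and $y=x+D$ contribute to $(\bfP g)(x)$, so
\begin{equation*}
(\bfP g)(x)=\rme^{\rmi\phi}[\varepsilon(x)\sin\phi+\rmi\varepsilon(x+D)\cos\phi].
\end{equation*}
This equals $\rmi\varepsilon(x+D)$ if $x=0$ or $\varepsilon(x)=\varepsilon(x+D)$, and equals $\rmi\varepsilon(x+D)\rme^{\pi\rmi x/D}$ otherwise.
\end{proof}

\begin{example}
Let $D=3$ and let $\varepsilon$ be the Legendre symbol modulo $7$, whose values at $1,\dotsc,5$ are $1,1,-1,1,-1$.
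The values of $g$ at these points are $\frac12,\frac{\sqrt3}2,-1,\frac{\sqrt3}2,-\frac12$.
Modulating and then summing over cosets of $3\bbZ$ gives $-\rmi\bfP g=(-1,1,-\rme^{2\pi\rmi/3})$.
\end{example}

\subsection{Tapered character sums}

We next give an explicit form of the smoothing principle.
Its proof adapts the usual argument for the Carlson--Beurling inequality.

\begin{lemma}
\label{lem.taper}
Let $P>2D$ be an integer, and let $G:\bbZ\to\bbC$ be $P$-periodic with
$\abs{\sum_{x=0}^{P-1}G(x)\rme^{2\pi\rmi nx/P}}\leq K$ for all $n\in\bbZ$.
Then for all $\tau\in[-2,2]$ and $\theta\in\bbR$,
\begin{equation*}
\Bigl|\sum_{x\in\bbZ}w(\tfrac xD)w(\tfrac xD+\tau)G(x)\rme^{\rmi x\theta}\Bigr|
\leq\tfrac K2\bigl[\coth(\pi)\,E\bigl(\pi-\tfrac{\pi\abs{\tau}}2\bigr)\bigr]^{\frac12},
\end{equation*}
where $E(\beta):=\beta(1+\cos^2\beta)-\sin(2\beta)$.
\end{lemma}

\begin{proof}
Let $R=\frac PD>2$ and $W(t)=w(t)w(t+\tau)$.
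The function $W$ is continuous, piecewise smooth and zero outside of $(0,2)$.
Thus the $R$-periodic extension of $W(t)\rme^{\rmi D\theta t}$ from $[0,R)$ has an absolutely convergent Fourier series $\sum_{n\in\bbZ}c_n\rme^{2\pi\rmi nt/R}$.
Evaluating it at $t=\frac xD$ shows that the sum we want to bound is
\begin{equation*}
\sum_{n\in\bbZ}c_n\sum_{x=0}^{P-1}G(x)\rme^{2\pi\rmi nx/P},
\end{equation*}
which has modulus at most $K\sum_n\abs{c_n}$.

Put $\nu_n=\frac{2\pi n}{R}-D\theta$.
The Fourier coefficients of $W'(t)\rme^{\rmi D\theta t}$ are $\rmi\nu_nc_n$.
The Cauchy--Schwarz inequality and Parseval's identity therefore give
\begin{equation}
\label{eq.Carlson}
\Bigl(\sum_{n\in\bbZ}\abs{c_n}\Bigr)^2
\leq\Bigl(\frac1R\sum_{n\in\bbZ}\frac1{\pi^2+\nu_n^2}\Bigr)\int_{\bbR}\bigl(\pi^2[W(t)]^2+[W'(t)]^2\bigr)\,\mathrm{d}t.
\end{equation}
The function $\nu\mapsto(\pi^2+\nu^2)^{-1}$ is the Fourier transform of $t\mapsto\frac1{2\pi}\rme^{-\pi\abs{t}}$.
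By Poisson summation, the first factor in~\eqref{eq.Carlson} is at most
$\frac1{2\pi}\sum_{m\in\bbZ}\rme^{-\pi R\abs{m}}=\frac1{2\pi}\coth(\frac{\pi R}2)\leq\frac1{2\pi}\coth(\pi)$.

Replacing $\tau$ with $-\tau$ only translates $W$, so we may assume $\tau\geq0$ when computing the integral.
Let $\beta=\pi-\frac{\pi\tau}2$ and $u=\pi t-\beta$.
Then $W=\frac12(\cos u-\cos\beta)$ for $\abs{u}\leq\beta$, and $W=0$ elsewhere.
Hence the integral is
\begin{equation*}
\frac\pi4\int_{-\beta}^{\beta}\bigl[(\cos u-\cos\beta)^2+\sin^2u\bigr]\,\mathrm{d}u=\frac\pi2E(\beta).
\end{equation*}
Altogether, $(\sum_n\abs{c_n})^2\leq\frac14\coth(\pi)E(\beta)$.
\end{proof}

We now solve the first problem.
The same argument handles a whole family of windows at once.

\begin{theorem}
\label{thm.incoherent}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
For every $D\geq2$, there is a window $\bfpsi\in\bbC^{\bbZ_D}$ whose entries are $2D$th roots of unity and for which $\mu(\bfpsi)\leq10/\sqrt D$.
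\item
For every $D\geq13$ and $1\leq J\leq D$, there is a family $\set{\bfpsi_f}_{f\in\calF}$ of windows whose entries are $2D$th roots of unity, with $\#(\calF)\geq\frac12D^{J-1}$, such that
\begin{equation*}
\abs{A_{\bfpsi_f,\bfpsi_{f'}}(a,b)}\leq10J\sqrt D
\end{equation*}
unless $f=f'$ and $(a,b)=(0,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is trivial for $D\leq12$, since $\mu(\bfpsi)\leq1$.
Otherwise it is the case $J=1$ of (b), since these windows have $\norm{\bfpsi}^2=D$.

For (b), use Nagura's theorem to choose a prime $P$ with $2D<P<\frac{12}5D$, and let $\eta$ be the Legendre symbol modulo $P$.
Let $\calF$ consist of the monic irreducible polynomials of degree $J$ in $\bbF_P[X]$ whose coefficient of $X^{J-1}$ is zero.
Replacing $X$ with $X+s$ adds $Js$ to this coefficient, and $J<P$.
So every monic irreducible polynomial of degree $J$ has exactly one translate in $\calF$.
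For $J=1$ we have $\calF=\set{X}$.
For $J\geq2$ there are at least $\frac1J(P^J-2P^{J/2})\geq\frac1{2J}P^J$ monic irreducible polynomials of degree $J$, and so $\#(\calF)\geq\frac1{2J}(2D)^{J-1}\geq\frac12D^{J-1}$.

For $f\in\calF$, define
\begin{equation*}
g_f(x):=w(\tfrac xD)\eta(f(x)),
\qquad
\bfpsi_f:=-\rmi\bfP g_f.
\end{equation*}
No member of $\calF$ has a root modulo $P$ among $1,\dotsc,2D-1$.
By Lemma~\ref{lem.unimodular}, the entries of $\bfpsi_f$ are therefore $2D$th roots of unity.
In particular, $A_{\bfpsi_f}(0,b)=0$ for all $b\neq0$.

It remains to treat the cases where $f\neq f'$ or $a\neq0$.
Take $0\leq a<D$.
Since $B_{g_f,g_{f'}}(s,\theta)=0$ when $\abs{s}\geq2D$, the sum in Lemma~\ref{lem.periodization} may be restricted to
\begin{equation*}
s\in\set{a-2D,\ a+D,\ a-D,\ a}.
\end{equation*}
Each such $s$ has $\abs{s}\leq2D<P$, and is nonzero if $a\neq0$.
Hence $f(X)$ and $f'(X+s)$ are distinct monic irreducible polynomials, and their product is squarefree of degree $2J$.
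By~\eqref{eq.Weil}, Lemma~\ref{lem.taper} applies to $G(x)=\eta(f(x)f'(x+s))$ with $K=2J\sqrt P$ and $\tau=\frac sD$.

Put $\phi=\frac{\pi a}{2D}$.
The four values of $\beta=\pi-\frac{\pi\abs{s}}{2D}$ are $\phi$, $\frac\pi2-\phi$, $\frac\pi2+\phi$ and $\pi-\phi$, respectively.
Moreover,
\begin{equation*}
E(\phi)+E(\pi-\phi)=\pi(1+\cos^2\phi),
\qquad
E(\tfrac\pi2-\phi)+E(\tfrac\pi2+\phi)=\pi(1+\sin^2\phi).
\end{equation*}
So the four values of $E(\beta)$ sum to $3\pi$, and their square roots sum to at most $\sqrt{12\pi}$.
We conclude that
\begin{equation*}
\abs{A_{\bfpsi_f,\bfpsi_{f'}}(a,b)}
\leq J\sqrt P\,[12\pi\coth(\pi)]^{\frac12}
\leq J\,[\tfrac{144}{5}\pi\coth(\pi)]^{\frac12}\sqrt D
<10J\sqrt D.\qedhere
\end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniformly stable Gabor frames}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

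\subsection{Decreasing half-windows}

Throughout this section, let $L:=\lfloor\frac D2\rfloor$.
Every member of $\bbZ_D$ is a difference of $0$ and a member of $\set{0,\dotsc,L}$, in one order or the other.
Suppose we place a constant fraction of a unit window's energy at $0$ and spread the rest over $\set{1,\dotsc,L}$.
Then each nonzero difference has a representation of weight about $D^{-1/2}$, which is the desired size.
(Zhu and Wang~\cite{ZhuW26} also perturb one coordinate of a window, but they do so to repair a single axis of its ambiguity function.)
The difficulty is that the many light representations have a much larger total weight.
We do not try to make their sum small.
We instead use monotonicity to control the direction in which it points.

\begin{definition}
\label{def.half}
A \textit{decreasing half-window} is a function $g:\bbZ\to\bbR$ that vanishes outside of $\set{0,\dotsc,L}$ and satisfies $g(0)\geq g(1)\geq\dotsb\geq g(L)>0$.
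Its \textit{partial sums} are
\begin{equation*}
S_n(\theta):=\sum_{x=0}^{n}g(x)\rme^{\rmi x\theta},\quad 0\leq n\leq L.
\end{equation*}
\end{definition}

For $0<\theta\leq\pi$, let
\begin{equation*}
\sigma_m(\theta):=\sum_{x=0}^m\sin((x+\tfrac12)\theta)=\frac{\sin^2((m+1)\theta/2)}{\sin(\theta/2)}.
\end{equation*}
Summation by parts shows that every decreasing half-window satisfies
\begin{equation}
\label{eq.sine}
\imag[\rme^{\rmi\theta/2}S_n(\theta)]
=g(n)\sigma_n(\theta)+\sum_{m=0}^{n-1}[g(m)-g(m+1)]\sigma_m(\theta),
\end{equation}
and every term on the right is nonnegative.
At $\theta=0$, the left-hand side is zero.

\begin{lemma}
\label{lem.criterion}
Let $g$ be a decreasing half-window and let $C>0$.
Suppose that for each $\theta\in[0,\pi]$ and each $n\in\set{0,\dotsc,L}$, at least one of the following holds:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\real S_m(\theta)\geq C$ for all $0\leq m\leq n$;
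\item $\imag[\rme^{\rmi\theta/2}S_n(\theta)]\geq C$.
\end{enumerate}
Then $\abs{A_{\bfP g}(a,b)}\geq Cg(L)$ for all $a,b\in\bbZ_D$, and consequently
\begin{equation*}
\lambda(\bfP g)\geq D\,\Bigl(\frac{Cg(L)}{\sum_{x=0}^L[g(x)]^2}\Bigr)^2.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $0\leq s\leq L$ and $\theta\in[0,\pi]$, and let $n=L-s$.
Since $g(L+1)=0$, summation by parts gives
\begin{equation*}
B_g(s,\theta)=\sum_{m=0}^{n}[g(m+s)-g(m+s+1)]S_m(\theta).
\end{equation*}
The coefficients here are nonnegative, their sum is $g(s)\geq g(L)$, and the last one is $g(L)$.
If (i) holds, then $\real B_g(s,\theta)\geq Cg(L)$.
If (ii) holds, then $\imag[\rme^{\rmi\theta/2}B_g(s,\theta)]\geq Cg(L)$, because the terms with $m<n$ contribute nonnegatively by~\eqref{eq.sine}.
Also, $B_g(s,-\theta)=[B_g(s,\theta)]^*$ and $B_g(-s,\theta)=\rme^{\rmi s\theta}B_g(s,\theta)$.
Therefore
\begin{equation}
\label{eq.aperiodic}
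\abs{B_g(s,\theta)}\geq Cg(L),\quad\forall\ \abs{s}\leq L,\ \theta\in\bbR,
\end{equation}
whereas $B_g(s,\theta)=0$ for $\abs{s}>L$.

Now apply Lemma~\ref{lem.periodization}.
Unless $D$ is even and $a=\frac D2$, exactly one $s\equiv a\bmod D$ satisfies $\abs{s}\leq L$, and the claim follows from~\eqref{eq.aperiodic}.
In the remaining case, the two shifts $s=\pm L$ contribute.
Since $\gamma(\pm L)=\rme^{\pm\pi\rmi/4}$,
\begin{equation*}
A_{\bfP g}(L,b)=g(0)g(L)[\rme^{\pi\rmi/4}+(-1)^b\rme^{-\pi\rmi/4}].
\end{equation*}
This has modulus $\sqrt2\,g(0)g(L)$, and taking $\theta=0$ and $n=0$ in the hypothesis shows that $g(0)\geq C$.
Finally, $L<D$ implies $\norm{\bfP g}^2=\sum_{x=0}^L[g(x)]^2$.
\end{proof}

\begin{example}
When $D=6$, the modulated periodization of a decreasing half-window is
\begin{equation*}
\bfP g=\bigl(g(0),\ \rme^{\pi\rmi/12}g(1),\ \rme^{\pi\rmi/6}g(2),\ \rme^{\pi\rmi/4}g(3),\ 0,\ 0\bigr).
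\end{equation*}
The differences $1$, $2$, $4$ and $5$ each have one representation that involves $0$, while $3$ has two.
Without the modulation, these two would cancel for every odd $b$, and the stability constant would be zero.
With it, they are perpendicular for every $b$.
\end{example}

\subsection{Constructions of stable windows}

A profile that decays like $x^{-1/3}$ is steep enough for~\eqref{eq.cosine} to apply, yet flat enough that $L[g(L)]^2$ is a constant fraction of its energy.
This solves the second problem.

\begin{theorem}
\label{thm.stable}
Let $D\geq2$, and let $g$ be the decreasing half-window with
\begin{equation*}
g(0)=1+\sqrt3\,L^{1/6},\qquad g(x)=x^{-1/3},\quad 1\leq x\leq L.
\end{equation*}
Then $\lambda(\bfP g)>\frac1{12}$.
\end{theorem}

\begin{proof}
Put $y=L^{1/6}\geq1$.
By~\eqref{eq.cosine}, condition (i) of Lemma~\ref{lem.criterion} always holds with $C=\sqrt3\,y$.
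Moreover $g(L)=y^{-2}$, and comparing a sum with an integral gives
\begin{equation*}
\sum_{x=0}^L[g(x)]^2
\leq(1+\sqrt3\,y)^2+3y^2-2
=6y^2+2\sqrt3\,y-1
\leq(5+2\sqrt3)y^2.
\end{equation*}
The last inequality is a rearrangement of $(y-1)[(2\sqrt3-1)y-1]\geq0$.
Since $D\geq2y^6$, Lemma~\ref{lem.criterion} gives
\begin{equation*}
\lambda(\bfP g)\geq2y^6\,\frac{3y^{-2}}{(5+2\sqrt3)^2y^4}=\frac6{37+20\sqrt3}>\frac1{12}.\qedhere
\end{equation*}
\end{proof}

For large $D$ we can do better, by using the power law only near the origin and keeping the rest of the profile constant.
The real parts of the partial sums may then be negative, but only at frequencies where condition (ii) takes over.

\begin{theorem}
\label{thm.half}
Let $M=\lfloor L^{4/5}\rfloor$, and let $g$ be the decreasing half-window with
\begin{equation*}
g(0)=\sqrt L,\qquad g(x)=\max\set{1,(\tfrac Mx)^{1/3}},\quad 1\leq x\leq L.
\end{equation*}
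Then $\lambda(\bfP g)\geq\frac12-O(D^{-1/8})$ as $D\to\infty$.
\end{theorem}

\begin{proof}
Note that $g(1)=M^{1/3}\leq\sqrt L$, so $g$ is indeed a decreasing half-window.
Assume that $L$ is large.
We verify the hypothesis of Lemma~\ref{lem.criterion} with
\begin{equation*}
C=\sqrt L-M^{1/3}-\pi L^{3/8}=\sqrt L\,[1-O(L^{-1/8})].
\end{equation*}
For $m\leq M$, \eqref{eq.cosine} gives
\begin{equation}
\label{eq.short sums}
\real S_m(\theta)\geq\sqrt L-M^{1/3}\geq C,\quad\forall\ \theta\in\bbR.
\end{equation}
So (i) holds whenever $n\leq M$.
For $n>M$, we consider three ranges of $\theta$.

If $0\leq\theta\leq\frac\pi{2L}$, then $\cos(x\theta)\geq0$ for $0\leq x\leq L$.
Thus $\real S_m(\theta)\geq\sqrt L$ for all $m$, and (i) holds.

If $L^{-3/8}\leq\theta\leq\pi$, then for $M<m\leq L$,
\begin{equation*}
\abs{S_m(\theta)-S_M(\theta)}
=\Bigl|\sum_{x=M+1}^m\rme^{\rmi x\theta}\Bigr|
\leq\frac1{\sin(\theta/2)}\leq\frac\pi\theta\leq\pi L^{3/8}.
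\end{equation*}
Together with~\eqref{eq.short sums}, this again gives (i).

Finally, suppose that $\frac\pi{2L}<\theta<L^{-3/8}$, and let $K=\min\set{M,\lfloor\frac\pi\theta\rfloor}$.
Then $2\leq K<n$.
For $\lfloor\frac K2\rfloor\leq m\leq K-1$ we have $\frac{K\theta}4\leq\frac{(m+1)\theta}2\leq\frac\pi2$.
Since $\frac2\pi t\leq\sin t\leq t$ on $[0,\frac\pi2]$, such $m$ satisfy $\sigma_m(\theta)\geq K^2\theta/(2\pi^2)$.
Keeping only these terms of~\eqref{eq.sine} yields
\begin{equation*}
\imag[\rme^{\rmi\theta/2}S_n(\theta)]
\geq\bigl[g(\lfloor\tfrac K2\rfloor)-g(K)\bigr]\frac{K^2\theta}{2\pi^2}
\geq(2^{1/3}-1)g(K)\frac{K^2\theta}{2\pi^2}
\geq\frac{g(K)K^2\theta}{8\pi^2}.
\end{equation*}
When $K=M$, the right-hand side is at least $M^2/(16\pi L)$, which has order $L^{3/5}$.
Otherwise $K=\lfloor\frac\pi\theta\rfloor\geq\frac\pi{2\theta}\geq L^{3/8}$, and the right-hand side is at least
\begin{equation*}
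\frac{g(K)K}{16\pi}=\frac{M^{1/3}K^{2/3}}{16\pi}\geq\frac{M^{1/3}L^{1/4}}{16\pi},
\end{equation*}
which has order $L^{31/60}$.
Both quantities exceed $\sqrt L$ for large $L$, so (ii) holds.

It remains to note that $g(L)=1$ and that
\begin{equation*}
\sum_{x=0}^L[g(x)]^2
=L+M^{2/3}\sum_{x=1}^Mx^{-2/3}+(L-M)
\leq2L+2M.
\end{equation*}
Lemma~\ref{lem.criterion} now gives $\lambda(\bfP g)\geq2LC^2/(2L+2M)^2=\frac12-O(L^{-1/8})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Together with~\eqref{eq.bounds}, Theorems~\ref{thm.incoherent} and~\ref{thm.stable} determine the order of both extremal quantities.
For every $D\geq2$,
\begin{equation*}
\frac1{\sqrt{D+1}}\leq\min_{\bfpsi}\mu(\bfpsi)\leq\frac{10}{\sqrt D},
\qquad
\frac1{12}<\max_{\bfpsi}\lambda(\bfpsi)\leq\frac D{D+1}.
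\end{equation*}
By~\eqref{eq.stability}, every dimension thus has a Weyl--Heisenberg covariant rank-one measurement with the minimum number $D^2$ of outcomes whose stability does not deteriorate as $D$ grows.
By Theorem~\ref{thm.half}, its worst-case noise amplification can be taken within a factor of $\sqrt2+o(1)$ of that of the ETF conjectured by Zauner.
Since windows that generate full spark Gabor frames are dense~\cite{Malikiosis15} and $\lambda$ is continuous, the bound $\lambda(\bfpsi)>\frac1{12}$ is also attained by a full spark frame.

Two questions remain.
The constants $10$ and $\frac12$ are not known to be sharp, and Zauner's conjecture predicts that both can be replaced with $1+o(1)$.
Also, the windows of Section~3 have stability constant zero, while those of Section~4 have coherence bounded away from zero.
We do not know whether, in every dimension, one window can have $\mu(\bfpsi)=O(D^{-1/2})$ with $\lambda(\bfpsi)$ bounded below.

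\begin{thebibliography}{99}

\bibitem{Alltop80}
W.~O.~Alltop, Complex sequences with low periodic correlations, IEEE Trans.\ Inform.\ Theory 26 (1980) 350--354.

\bibitem{BenedettoBW12}
J.~J.~Benedetto, R.~L.~Benedetto, J.~T.~Woodworth, Optimal ambiguity functions and Weil's exponential sum bound, J.\ Fourier Anal.\ Appl.\ 18 (2012) 471--487.

\bibitem{BojarovskaF16}
I.~Bojarovska, A.~Flinth, Phase retrieval from Gabor measurements, J.\ Fourier Anal.\ Appl.\ 22 (2016) 542--567.

\bibitem{BojarovskaP15}
I.~Bojarovska, V.~Paternostro, Gabor fusion frames generated by difference sets, Proc.\ SPIE 9597 (2015).

\bibitem{BrownWW93}
G.~Brown, K.-Y.~Wang, D.~C.~Wilson, Positivity of some basic cosine sums, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 114 (1993) 383--391.

\bibitem{FickusS20}
M.~Fickus, C.~A.~Schmitt, Harmonic equiangular tight frames comprised of regular simplices, Linear Algebra Appl.\ 586 (2020) 130--169.

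\bibitem{IwaniecK04}
H.~Iwaniec, E.~Kowalski, Analytic Number Theory, American Mathematical Society, 2004.

\bibitem{KlappeneckerRSW05}
A.~Klappenecker, M.~R\"otteler, I.~E.~Shparlinski, A.~Winterhof, On approximately symmetric informationally complete positive operator-valued measures and related systems of quantum states, J.\ Math.\ Phys.\ 46 (2005) 082104.

\bibitem{Li26}
D.~Li, Explicit full-spark Gabor windows with quantitative phase retrieval, arXiv:2609.09614 (2026).

\bibitem{Malikiosis15}
R.-D.~Malikiosis, A note on Gabor frames in finite dimensions, Appl.\ Comput.\ Harmon.\ Anal.\ 38 (2015) 318--330.

\bibitem{Nagura52}
J.~Nagura, On the interval containing at least one prime number, Proc.\ Japan Acad.\ 28 (1952) 177--181.

\bibitem{PfanderRT08}
G.~E.~Pfander, H.~Rauhut, J.~Tanner, Identification of matrices having a sparse representation, IEEE Trans.\ Signal Process.\ 56 (2008) 5376--5388.

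\bibitem{PrincenB86}
J.~P.~Princen, A.~B.~Bradley, Analysis/synthesis filter bank design based on time domain aliasing cancellation, IEEE Trans.\ Acoust.\ Speech Signal Process.\ 34 (1986) 1153--1161.

\bibitem{RenesBSC04}
J.~M.~Renes, R.~Blume-Kohout, A.~J.~Scott, C.~M.~Caves, Symmetric informationally complete quantum measurements, J.\ Math.\ Phys.\ 45 (2004) 2171--2180.

\bibitem{Schmidt76}
W.~M.~Schmidt, Equations over Finite Fields: An Elementary Approach, Lecture Notes in Mathematics 536, Springer, 1976.

\bibitem{StrohmerH03}
T.~Strohmer, R.~W.~Heath, Grassmannian frames with applications to coding and communication, Appl.\ Comput.\ Harmon.\ Anal.\ 14 (2003) 257--275.

\bibitem{Weil48}
A.~Weil, On some exponential sums, Proc.\ Natl.\ Acad.\ Sci.\ USA 34 (1948) 204--207.

\bibitem{Welch74}
L.~R.~Welch, Lower bounds on the maximum cross correlation of signals, IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

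\bibitem{Zauner99}
G.~Zauner, Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie, Ph.D.\ thesis, University of Vienna, 1999.

\bibitem{ZhuW26}
X.~Zhu, Y.~Wang, Uniformly stable minimal Weyl--Heisenberg measurements approaching the SIC benchmark, arXiv:2608.11850 (2026).

\end{thebibliography}

\end{document}
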